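\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eig}[thm]{Properties}
\numberwithin{equation}{section}

\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\tX}{\widetilde X}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Spec}{{\rm Spec\,}}

\begin{document}

\title[Packets and parity]{Packets in the section conjecture: a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

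\parindent0cm
\parskip5pt

\begin{abstract}
We derive the theorem of Esnault and Hai on the packets in Grothendieck's section conjecture from the fact that two loops on a double covering meet an odd number of times. The only arithmetic needed to separate the packets and to parametrize them is the cyclotomic character.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a hyperbolic curve over a field $k$ of characteristic $0$, with smooth compactification $X$, and let $\tX$ be the normalization of $X$ in the universal covering of $U$. A section of $\pi_1(U)\to\Gal(\bar k/k)$ makes the Galois group act on $\tX$. For $x\in(X\setminus U)(k)$, the conjugacy classes of sections which fix a point above $x$ form the packet $\sP_x$.

Grothendieck \cite{Gro} predicted that, for $k$ of finite type over $\Q$, the packets are pairwise disjoint and each has the cardinality of the continuum. Esnault and Hai \cite{EH} proved this by Tannaka methods. They showed that $\sP_x$ consists of the sections coming from the punctured tangent space at $x$, and that it is parametrized by $\varprojlim k^\times/(k^\times)^n$. Stix \cite[\S\S3, 4.1]{St} then gave a short proof in terms of decomposition groups.

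In both proofs the difficulty is to see that a section cannot fix two points at infinity. Both fill in the punctures and appeal to the injectivity part of the section conjecture for all the compactified coverings, as does Tamagawa \cite[Section~2]{Ta}. They thus rest on the arithmetic of Jacobians, through an argument of Mordell--Weil type. A second argument of Stix \cite[\S4.2]{St} works in the abelianized fundamental group, but yields only that the packets are uncountable.

The aim of this article is to remove that input. Suppose that an element $\sigma\in\pi_1(U)$ fixes two points at infinity. On one explicit covering we write down two homology classes which are fixed by a power of $\sigma$ and whose intersection number is odd. Since $\sigma$ scales intersection numbers by its cyclotomic character, the $2$-adic cyclotomic character of $\sigma$ is $\pm1$. The theorem on packets follows formally. No rational points of abelian varieties, no weights and no arithmetic finiteness theorems are used. Disjointness and the parametrization are obtained over every field whose $2$-adic cyclotomic character has infinite image. This includes fields such as $\Q((t))$, over which the injectivity part of the section conjecture is false.

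The parity computation is classical for hyperelliptic curves, where it describes the Weil pairing on points of order $2$ \cite[Chapter~IIIa]{Mum}. For the two ends of the interval $]0,1[$ in $\P^1\setminus\{0,1,\infty\}$, our conclusion is a familiar consequence of Drinfeld's hexagon relation \cite{Dr}. We have not seen it stated for an arbitrary pair of points at infinity, nor applied to packets. The formal passage from the uniqueness of the fixed point to the structure of the packets is that of \cite{St}.

In section \ref{sec:s} we fix notation and list the standard facts we use. Section \ref{sec:u} contains the parity argument, and section \ref{sec:t} the theorem on packets (Theorem \ref{thm:main} and Corollary \ref{cor:card}). The article \cite{EH} also reproves the older statements on sections coming from points of $U$. For completeness we prove those in section \ref{sec:g}, on which nothing else depends.

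\section{Sections and packets}\label{sec:s}

Let $k$ be a field of characteristic $0$ and $\Gamma=\Gal(\bar k/k)$. We write $\chi:\Gamma\to\Zh^\times$ for the cyclotomic character and $\chi_2:\Gamma\to\Z_2^\times$ for its $2$-adic component. Let $U$ be a smooth geometrically connected curve over $k$, with smooth compactification $X$. Until section \ref{sec:g} it is hyperbolic, that is, its Euler characteristic is negative. Let $\Omega\supset\bar k(U)$ be a maximal extension of $k(U)$ unramified over $U$. With $\Pi=\Gal(\Omega/k(U))$ and $\Delta=\Gal(\Omega/\bar k(U))$ one has the exact sequence
\[
1\to\Delta\to\Pi\to\Gamma\to1,
\]
by which we view $\chi$ and $\chi_2$ as characters of $\Pi$. Sections of $\Pi\to\Gamma$ are continuous homomorphisms, and their classes are taken modulo conjugation by $\Delta$.

Let $\tX$ be the normalization of $X$ in $\Omega$. A closed point $\alpha$ of $\tX$ has a stabilizer $D_\alpha\subset\Pi$ and an inertia group $I_\alpha=D_\alpha\cap\Delta$. The group $\Delta$ is transitive on the points above a given point of $X(\bar k)$. Points at infinity, on $\tX$ or on a compactified finite covering of $U_{\bar k}$, are called \emph{cusps}. A section $s$ \emph{fixes} $\alpha$ if $s(\Gamma)\subset D_\alpha$. In that case $\alpha$ lies above a $k$-rational point.

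\begin{eig}
We use three standard facts.

(A) \emph{The fundamental group} \cite[XIII, 2.12]{SGA}. For a smooth connected curve of genus $g$ with $r$ cusps over $\bar k$, it is the profinite group with generators $a_i,b_i$ $(1\le i\le g)$ and $e_j$ $(1\le j\le r)$, and the relation $\prod[a_i,b_i]\prod e_j=1$. Here $e_j$ generates an inertia group above the $j$-th cusp. Consequently, if $r\ge3$, generators of inertia groups above two different cusps can be sent to any two elements of a finite abelian group: a third cusp absorbs the relation.

(B) \emph{The local Galois group} \cite[IV, \S2]{Se}. Let $x\in(X\setminus U)(k)$, with local field $K_x=k((t))$. By Puiseux's theorem,
\[
G_x:=\Gal(\bar K_x/K_x)=\Gal\big(\bar k(t^{1/n},n\ge1)/k(t)\big)\cong\Zh(1)\rtimes\Gamma .
\]
For $\alpha$ above $x$, there is a surjection $G_x\to D_\alpha$ over $\Gamma$, which maps $\Zh(1)$ onto $I_\alpha$. After a finite extension of $k$ this applies to any cusp $\alpha$. Hence $\sigma u\sigma^{-1}=u^{\chi(\sigma)}$ for all $\sigma\in D_\alpha$ and $u\in I_\alpha$.

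(C) \emph{The intersection form} \cite[V, \S2]{Mi}. Let $Y$ be a smooth projective connected curve over $\bar k$, and let $H_1(Y,\Z_2)$ be the maximal abelian pro-$2$ quotient of $\pi_1(Y)$. It carries a canonical pairing with values in $\Z_2(1)$, which is the topological intersection form when $\bar k=\C$. After choosing a generator of $\Z_2(1)$, one has
\begin{equation}\label{eq:form}
\tau c\cdot\tau c'=\chi_2(\tau)\,(c\cdot c')
\end{equation}
for every automorphism $\tau$ of the function field $\bar k(Y)$ over $k$.
\end{eig}

If $U$ is affine, then $U_{\bar k}$ has a connected finite \'etale covering with at least three cusps. Indeed, if it has fewer than three cusps itself, then $X$ has positive genus, and an \'etale triple covering of $X_{\bar k}$ will do.

The group $G_x$ is also the fundamental group of the punctured tangent space $T_x^0=\Spec k[t^{\pm1}]$, and $G_x\to\Pi$ is the tangential homomorphism of Deligne \cite[Section~15]{De}.

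\begin{defn}
Let $x\in(X\setminus U)(k)$. The \emph{packet} $\sP_x$ is the set of classes of sections which fix a point above $x$. We denote by $\sT_x$ the set of classes obtained by composing a section of $G_x\to\Gamma$ with $G_x\to\Pi$.
\end{defn}

\begin{rmk}
These are the sets $\sP_x$ and $\sT_x$ of \cite{EH}, where they are described in another language. By \cite{EH2}, classes of sections $s$ correspond to isomorphism classes of neutral fibre functors $\rho$ on finite connections. The pro-curve $X(U_\rho)$ of \cite{EH} is the $k$-form $\tX/s(\Gamma)$ of $\tX$, so its $k$-points are the points fixed by $s$. This dictionary is needed only to compare statements.
\end{rmk}

\section{The uniqueness of the fixed cusp}\label{sec:u}

\begin{thm}\label{thm:cusp}
Let $U$ be a hyperbolic curve over any field of characteristic $0$, and let $\alpha\ne\beta$ be cusps of $\tX$. Then $\chi_2(\sigma)=\pm1$ for every $\sigma\in D_\alpha\cap D_\beta$.
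\end{thm}

We begin with the topological ingredient.

\begin{lem}\label{lem:odd}
Let $Y\to Z$ be a double covering of smooth projective connected curves over $\bar k$, \'etale above a dense open $Z^0\subset Z$. Let $u_0,u_1,u_2\in\pi_1(Z^0)$ generate inertia groups above three distinct branch points $p_0,p_1,p_2$. Then the classes $c_1,c_2\in H_1(Y,\Z_2)$ of $u_0u_1$ and $u_0u_2$ have odd intersection number.
\end{lem}

\begin{proof}
By the Lefschetz principle we may assume $\bar k=\C$. Let $N\subset\pi_1(Z^0)$ be the subgroup of index $2$ defined by $Y$. No $u_i$ lies in $N$, so $u_0u_1$ and $u_0u_2$ do. The claim depends only on the images of the $u_i$ in the finite group
\[
\pi_1(Z^0)/\ker\big(N\to H_1(Y,\Z/2)\big).
\]
There the inertia groups above $p_i$ have order $2$ and are conjugate, and the topological fundamental group maps onto this finite group. So we may assume that $u_i$ is a topological loop which follows a path $\gamma_i$ from the base point to $p_i$, circles $p_i$ once, and returns along $\gamma_i$.

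For $i=1,2$, let $\delta_i$ be the path $\gamma_0^{-1}\gamma_i$ from $p_0$ to $p_i$; its interior lies in $Z^0$. The lift of $u_0u_i$ is homotopic in $Y$ to the loop formed by the two lifts of $\delta_i$. Move $\delta_1,\delta_2$ into general position, keeping their interiors in $Z^0$. They then leave $p_0$ along distinct rays in a local coordinate $z$, and otherwise cross transversally, say $m$ times.

The two loops in $Y$ cross twice above each of these $m$ crossings. Above $p_0$, in the coordinate $\sqrt z$, they are distinct lines through the origin, so they cross once. They meet nowhere else. Hence $c_1\cdot c_2\equiv2m+1\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Choose an open subgroup $\Delta'\subset\Delta$ so small that the corresponding compactified covering $W$ has at least three cusps, and that $\alpha,\beta$ have distinct images in $W$. Let $u$ and $v$ be topological generators of $I_\alpha\cap\Delta'$ and $I_\beta\cap\Delta'$. By (A) there is a homomorphism
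\[
\varphi:\Delta'\to\Z/2\times\Z/3,\qquad \varphi(u)=(1,0),\quad\varphi(v)=(0,1).
\]
The subgroups $N=\ker\varphi$ and $\varphi^{-1}(\Z/2\times0)$ define coverings of projective curves
\[
Y\xrightarrow{\ 2:1\ }Z\xrightarrow{\ 3:1\ }W .
\]
The group of $Z\to W$ is generated by $v$, and $u$ is trivial in it. So $\alpha,v\alpha,v^2\alpha$ have three distinct images in $Z$. Their inertia groups over $Z$ are generated by the elements $u_i=v^iuv^{-i}$, $i=0,1,2$. These do not lie in $N$, so the three images are branch points of $Y\to Z$. By Lemma \ref{lem:odd}, the classes $c_1,c_2\in H_1(Y,\Z_2)$ of $u_0u_1$ and $u_0u_2$ satisfy $c_1\cdot c_2\ne0$.

Write $H_1(Y,\Z_2)=N/M$. An element of $\Pi$ normalizing $N$ acts on $\bar k(Y)=\Omega^N$, hence normalizes $M$. This applies to $u$ and $v$. Moreover $u^2$ and $v^3$ are inertia elements of $N$, so they lie in $M$.

Now let $\sigma\in D_\alpha\cap D_\beta$. As $\Delta$ is topologically finitely generated, it has finitely many open subgroups of a given index. So some power $\tau=\sigma^n$, $n\ge1$, normalizes $N$ and satisfies $\chi(\tau)\equiv1\pmod6$. By (B),
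\[
\tau u\tau^{-1}=u^{\chi(\tau)}\equiv u,\qquad
\tau v\tau^{-1}=v^{\chi(\tau)}\equiv v\pmod M .
\]
Since $c_1$ and $c_2$ are words in $u$ and $v$, they are fixed by $\tau$. Then \eqref{eq:form} gives $\chi_2(\tau)=1$. Thus $\chi_2(\sigma)$ is a root of unity in $\Z_2$, that is, $\pm1$.
\end{proof}

\section{The tangential sections}\label{sec:t}

\begin{thm}\label{thm:main}
Let $U$ be a hyperbolic curve over a field $k$ of characteristic $0$, and let $x\in(X\setminus U)(k)$.
\begin{itemize}
\item[(i)] One has $\sP_x=\sT_x$.
\item[(ii)] Assume that $\chi_2(\Gamma)$ is infinite. Then a section fixes at most one cusp of $\tX$, and the packets of distinct points are disjoint. Sections of $G_x\to\Gamma$ which become conjugate under $\Delta$ are already conjugate under $\Zh(1)$, and $\sP_x$ is a torsor under $\varprojlim_n k^\times/(k^\times)^n$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $\alpha$ above $x$. We first check that the surjection $G_x\to D_\alpha$ is an isomorphism. On a covering with at least three cusps, (A) allows us to send a generator of the inertia group at $\alpha$ to $1\in\Z/n$, for any $n$. So $\Zh(1)\to I_\alpha$ is injective on an open subgroup. It is therefore injective, as $\Zh(1)$ is torsion free.

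(i) Since $\Delta$ is transitive on the points above $x$, the packet $\sP_x$ consists of the classes of the sections with values in $D_\alpha=G_x$. This is $\sT_x$.

(ii) If a section fixed two cusps, Theorem \ref{thm:cusp} would give $\chi_2(\Gamma)\subset\{\pm1\}$. So it fixes at most one, and in particular the packets are disjoint. Let $s$ and $s'=\delta s\delta^{-1}$, with $\delta\in\Delta$, both take values in $D_\alpha$. Then $s'$ fixes $\alpha$ and $\delta\alpha$. Hence $\delta\alpha=\alpha$, that is, $\delta\in I_\alpha=\Zh(1)$. Thus $\sP_x$ is the set of sections of $\Zh(1)\rtimes\Gamma\to\Gamma$ modulo $\Zh(1)$. This is a torsor under $H^1(\Gamma,\Zh(1))$, which is $\varprojlim_nk^\times/(k^\times)^n$ by Kummer theory.
\end{proof}

\begin{cor}\label{cor:card}
If $k$ is of finite type over $\Q$, then the conclusions of Theorem \ref{thm:main}(ii) hold, and each packet has the cardinality of the continuum.
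\end{cor}

\begin{proof}
The algebraic closure of $\Q$ in $k$ is a number field, so $\chi_2(\Gamma)$ is infinite. The field $k$ is finite over some $\Q(t_1,\dots,t_d)$, and an extension of a $p$-adic Gauss valuation is a discrete valuation of $k$. So $\Z$ is a direct factor of $k^\times$, and $\Zh$ is a direct factor of $\varprojlim_nk^\times/(k^\times)^n$. This gives the lower bound. The upper bound holds because $k$ is countable.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} and Corollary \ref{cor:card} give \cite[Theorem~6.5, Corollary~6.9]{EH}. The injectivity statement in that corollary is printed without a hypothesis on $k$, but its proof uses the uniqueness of the fixed point, which is established there for $k$ of finite type over $\Q$.

Some hypothesis is necessary. Let $E$ be an elliptic curve over $\R$ and $U=E\setminus\{0\}$. The identity component of $E(\R)$, with $0$ removed, is a path between the two real tangent directions at $0$, and it is invariant under complex conjugation. So the two classes of sections of $G_0\to\Gamma$, indexed by $\R^\times/(\R^\times)^2$, become conjugate in $\Pi$. This also shows that the value $-1$ occurs in Theorem \ref{thm:cusp}.
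\end{rmk}

\section{Remarks on the geometric sections}\label{sec:g}

A point $y\in U(k)$ defines a class of \emph{geometric} sections, namely those whose image is $D_\alpha$ for some $\alpha$ above $y$. Here the cyclotomic character is not enough. If $C$ is a curve over $\Q$, then two $\Q[[t]]$-points of $C$ with the same reduction define the same class of sections over $\Q((t))$, because $\pi_1(\Spec\Q[[t]])=\pi_1(\Spec\Q)$. So over this field the injectivity assumed in \cite[\S4.1]{St} fails, although Theorem \ref{thm:main}(ii) applies.

Over fields of finite type one has the following known result (\cite[Section~2]{Ta}, \cite[Theorems~5.1, 5.5]{EH}). The proof is the classical one, with the Mordell--Weil theorem replaced by a standard reduction to a finite field. For these fields it applies to pairs of cusps as well, and this is the route to the packets which section \ref{sec:u} avoids.

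\begin{thm}
Let $k$ be of finite type over $\Q$. If $U$ is hyperbolic, a section fixes at most one point of $\tX$. If $U$ has Euler characteristic $0$, a section fixes at most one point above $U$. In particular, distinct points of $U(k)$ define distinct classes of sections, and in the hyperbolic case no geometric section belongs to a packet.
\end{thm}

\begin{proof}
Suppose that $s$ fixes two such points $\alpha\ne\beta$. Choose an open subgroup $\Delta'\subset\Delta$, normal in $\Pi$, such that $\alpha,\beta$ have distinct images in the corresponding compactified covering. In the hyperbolic case we also require this covering to have positive genus. This is possible: if $X$ has genus $0$, a cyclic triple covering branched at three cusps has genus $1$. Replace $U$ by the geometrically connected $k$-curve with fundamental group $\Delta's(\Gamma)$. Then $\alpha,\beta$ lie above distinct points $a,b\in X(k)$. After a finite extension of $k$, either $X$ has positive genus, or $U=\G_m$ and $a,b\in U(k)$.

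In the first case let $j$ be the embedding of $C=X$ in its Jacobian $A$ with $j(a)=0$. In the second let $C=A=\G_m$, written additively, and let $j$ be the translation with $j(a)=0$. In both cases $P=j(b)\in A(k)$ is not zero.

Let $\widetilde C$ be the normalization of $C$ in $\Omega$, and let $n\ge1$. Multiplication by $n$ on $A$ is finite \'etale, so there is a unique $k$-morphism $j_n:\widetilde C\to A$ with $nj_n=j$ and $j_n(\alpha)=0$. By uniqueness it is invariant under $D_\alpha\supset s(\Gamma)$. As $s$ fixes $\beta$, the point $Q_n=j_n(\beta)$ lies in $A(k)$, and $nQ_n=P$.

Choose a normal ring $R$ of finite type over $\Z$, with fraction field $k$, over which $A$ extends to an abelian scheme or to $\G_m$, and $P$ extends to a section disjoint from the zero section. Let $\mathfrak m\subset R$ be a maximal ideal, and let $n$ be the order of the finite group $A(R/\mathfrak m)$. Since multiplication by $n$ is finite and $R$ is normal, $Q_n$ lies in $A(R)$. So $P=nQ_n$ vanishes modulo $\mathfrak m$, a contradiction.
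\end{proof}

\end{document}
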